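\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\calR}{\mathcal R}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\vt}{\vartheta}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Schubert bases for complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivariant coinvariant algebra of a finite complex reflection
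group, which plays the role of the torus equivariant cohomology of a flag
variety. The problem is to find a homogeneous basis that is triangular under
localization, as the Schubert classes are for a Weyl group. We solve it for
all the groups $G(de,e,n)$ and all their parabolic quotients, with a closed
product formula in the case of complete flags. We also construct such a basis
for thirty of the thirty-four exceptional groups. For each of these groups we
obtain an inversion statistic whose generating function is the Poincar\'e
polynomial, and a triangular basis of divided difference operators. The groups
$G_{16}$, $G_{32}$, $G_{33}$ and $G_{34}$ remain open.
\end{abstract}

\maketitle

\section{Introduction}

The torus equivariant cohomology of a flag variety has a basis of
\emph{Schubert classes} indexed by the Weyl group $W$. The class of $w$
vanishes at the fixed points that precede $w$, and its value at $w$ is the
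product of the inversions of $w$. Kostant and Kumar \cite{KK} described this
basis algebraically, in terms of the reflection representation. Its
triangularity is the starting point for most computations in equivariant
Schubert calculus.

The ring itself makes sense for every finite complex reflection group, but
there is then no Bruhat decomposition to supply a basis. The problem of
extending Schubert calculus to these groups has been approached from several
sides. Bremke and Malle \cite{BM} and Shoji \cite{Sh} constructed length
functions for imprimitive groups, and Rampetas and Shoji \cite{RS}, \cite{Ra}
studied their Demazure operators. Totaro \cite{To} investigated the analogue of
the Lagrangian Grassmannian for $G(d,1,n)$. In the equivariant setting, Ortiz
\cite{Or} described the ring of $G(d,1,n)$ by localization and constructed an
explicit basis. McDaniel \cite{Mc} obtained a description by localization for
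arbitrary groups.

This paper is about the existence of triangular bases. We construct them for
the whole infinite series of Shephard and Todd, parabolic quotients included,
and for all but four of the exceptional groups. As far as we know, the only
irreducible groups treated before are the real ones and $G(d,1,n)$.

The proof rests on a numerical criterion: a total order on $W$ carries a
triangular basis if and only if its inversion numbers have the correct
generating function. The criterion applies to the cosets of any reflection
subgroup, parabolic or not. For the exceptional groups we mostly use subgroups
of maximal rank, whose cosets are separated by a single polynomial.

We now state the results precisely.

\subsection{Equivariant coinvariant algebras}
Let $W\subset GL(V)$ be a finite group generated by complex reflections, where
$\dim V=n$, and let $S=\CC[V]$. Let $\calR$ be the set of all reflections in
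$W$. For $r\in\calR$ choose a linear form $\alpha_r$ vanishing on the mirror of
$r$. If $d_1,\dots,d_n$ are the degrees of $W$, we put
\[
P_W(q)=\prod_{i=1}^n[d_i]_q,\qquad [m]_q=1+q+\dots+q^{m-1},\qquad
N_W=|\calR|.
\]
We write polynomials on $V\times V$ as $F(x,t)$. For a reflection subgroup
$D\subset W$, define
\[
\calH(W,D)=S^D\otimes_{S^W}S .
\]
Its elements are represented by the polynomials $F(x,t)$ that are $D$-invariant
in $x$, and it is a graded $\CC[t]$-algebra. If $W$ is a Weyl group and $D$ is
parabolic, it is the equivariant cohomology ring of a partial flag variety. The
\emph{localization} of $F$ at a coset $C=Dw$ is
\[
F|_C=F(wt,t)\in\CC[t].
\]

\subsection{Schubert bases}
Given a total order $\prec$ on $D\backslash W$, we set
\[
\Inv(C)=\{r\in\calR\mid Cr\prec C\},\qquad \ell(C)=|\Inv(C)|,\qquad
\varepsilon_C=\prod_{r\in\Inv(C)}\alpha_r(t).
\]

\begin{definition}\label{def:basis}
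A family $F_C$ $(C\in D\backslash W)$ of homogeneous elements of $\calH(W,D)$
is \emph{triangular} if $F_C|_{C'}=0$ for $C'\prec C$ and $F_C|_C\neq0$. A
\emph{Schubert basis} for $(W,D)$ consists of a total order and a triangular
$\CC[t]$-basis $\{F_C\}$ of $\calH(W,D)$ such that
$F_C|_C\in\CC^\times\varepsilon_C$ for all $C$. When $D$ is trivial we speak of
a Schubert basis for $W$.
\end{definition}

Such bases are also called flow-up bases. They are not unique in general, and
we make no claim about the signs of their structure constants.

\subsection{Main results}
The group $G(de,e,n)$ consists of the $n\times n$ monomial matrices whose
nonzero entries are $de$-th roots of unity and have a $d$-th root of unity as
their product. A \emph{parabolic} subgroup is the stabilizer of a vector.

\begin{theorem}\label{thm:series}
Let $W=G(de,e,n)$ with $d,e,n\geq1$. Then $(W,P)$ has a Schubert basis for every
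parabolic subgroup $P$.
\end{theorem}

For the trivial subgroup there is a closed formula. Fix a primitive $de$-th
root of unity $\eta$ and put $\zeta=\eta^d$. An element $w\in G(de,e,n)$ is
given uniquely by
\[
(wt)_k=\eta^{\,j_k+eb_k}\,t_{\pi(k)}\qquad(1\leq k\leq n),
\]
where $\pi\in S_n$, $0\leq j_k<e$, $0\leq b_k<d$ and
$j_1+\dots+j_n\equiv0\pmod e$. We order the group lexicographically by the
sequences
\[
(j_1,\pi(1),b_1,\ j_2,\pi(2),b_2,\ \dots,\ j_n,\pi(n),b_n).
\]
Let $A_k=\{\pi(k),\dots,\pi(n)\}$, and let $E_s$ denote the $s$-th elementary
symmetric polynomial. For $k<n$ define
\begin{align*}
\vt^w_{k,j}={}&\sum_{s=0}^{n-k}(-\zeta^j)^s\,E_s(t_i^d\mid i\in A_k)\,
x_k^{d(n-k-s)}\\
&+(-\zeta^j)^{n-k+1}\,\zeta^{\,j_1+\dots+j_{k-1}}\,(x_{k+1}\cdots x_n)^d .
\end{align*}

\begin{theorem}[Product formula]\label{thm:formula}
The polynomials
\[
\frakS_w=\prod_{k=1}^{n-1}\Bigg(\prod_{j=0}^{j_k-1}\vt^w_{k,j}
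\prod_{\substack{i\in A_k\\ i<\pi(k)}}\big(x_k^d-\zeta^{j_k}t_i^d\big)\Bigg)
\cdot\prod_{k=1}^{n}\prod_{b=0}^{b_k-1}\big(x_k-\eta^{\,j_k+eb}t_{\pi(k)}\big)
\]
form a Schubert basis for $G(de,e,n)$. In particular,
\begin{equation}\label{eq:length}
\ell(w)=d\inv(\pi)+d\sum_{k=1}^n(n-k)j_k+\sum_{k=1}^nb_k .
\end{equation}
\end{theorem}

\subsection{Beyond the infinite series}
We number the exceptional groups $G_4,\dots,G_{37}$ as Shephard and Todd do.

\begin{theorem}\label{thm:all}
Let $W$ be a finite complex reflection group none of whose irreducible factors
is $G_{16}$, $G_{32}$, $G_{33}$ or $G_{34}$. Then $W$ has a Schubert basis.
\end{theorem}

We do not know whether the four excluded groups have Schubert bases. By
Proposition \ref{prop:criterion}, each of them amounts to a question about the
orderings of one finite graph.

\begin{corollary}\label{cor:operators}
Let $W$ be as in Theorem \ref{thm:all}. There is a total order on $W$ with the
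following properties.
\begin{itemize}
\item[(1)] We have $\sum_{w\in W}q^{\ell(w)}=P_W(q)$, where $\ell(w)$ is the
number of reflections $r$ with $wr\prec w$.
\item[(2)] For every $w$, the union in $V\times V$ of the graphs of the
elements $v\preceq w$ is Cohen--Macaulay.
\item[(3)] The left $S$-module $\End_{S^W}(S)$ has a basis $\partial_w$
$(w\in W)$ such that $\partial_w$ is homogeneous of degree $-\ell(w)$ and
\[
(\partial_wf)(t)=\frac{f(wt)}{\varepsilon_w}+\sum_{v\prec w}c_{w,v}(t)f(vt),
\qquad c_{w,v}\in\CC(t).
\]
\end{itemize}
\end{corollary}

\subsection{Related results}
The closest earlier result is Ortiz's basis for $G(d,1,n)$ in \cite{Or}. We
claim no novelty for that family, or for real groups. For imprimitive groups,
statistics with generating function $P_W(q)$ are known from \cite{BM} and
\cite{Sh}, where they are defined through root systems.

The comparison of Hilbert series in Proposition \ref{prop:criterion} adapts the
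Morse-theoretic argument of Guillemin and Zara \cite{GZ} to mirrors that carry
several reflections. Recognizing a good ordering of a graph by its in-degrees
is also the idea of Kalai's paper \cite{Ka} on simple polytopes. Building
triangular classes along a fibration is familiar from GKM theory; see
\cite{GSZ}. The facts we use about individual groups and their reflection
subgroups are in \cite{LT} and \cite{Ta}.

\subsection{Organization}
Section \ref{sec:prelim} collects the properties of localization. Section
\ref{sec:criterion} contains the numerical criterion and its first
consequences. In Section \ref{sec:orbit} we build Schubert bases from the orbit
of a polynomial. Theorems \ref{thm:series} and \ref{thm:formula} are proved in
Section \ref{sec:series}, Theorem \ref{thm:all} in Section \ref{sec:exc}, and
Corollary \ref{cor:operators} in Section \ref{sec:operators}. Section
\ref{sec:example} gives an example.

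\section{Preliminaries on localization}\label{sec:prelim}

We use the following classical facts (see \cite{LT}). The ring $S^W$ is a
polynomial ring on generators of degrees $d_1,\dots,d_n$, and $S$ is a free
$S^W$-module. We have $|W|=\prod d_i$ and $N_W=\sum(d_i-1)$. By Steinberg's
theorem, parabolic subgroups are generated by reflections.

Throughout, $D$ is a reflection subgroup of $W$, and we write
\[
m=[W:D],\qquad N=N_W-N_D .
\]

\begin{lemma}\label{lem:free}
The $\CC[t]$-module $\calH(W,D)$ is free of rank $m$, with Hilbert series
$P_W(q)/\big(P_D(q)(1-q)^n\big)$. An element all of whose localizations vanish
is zero.
\end{lemma}

\begin{proof}
The graded $S^W$-module $S^D$ is a direct summand of $S$, hence is free. The
degrees of a homogeneous basis have generating function
$\Hilb(S^D)/\Hilb(S^W)=P_W/P_D$. This proves the first claim.

Choose $t_0\in V$ with trivial stabilizer. The orbit $Wt_0$ is a union of $m$
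orbits of $D$, and $S^D$ separates them. So the localization map
$\calH(W,D)\to\CC[t]^m$ becomes surjective at $t=t_0$. Its determinant is
therefore nonzero, and it is injective.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $F\in\calH(W,D)$, $C\in D\backslash W$ and $A\subset\calR$. If $F|_{Cr}=0$
for all $r\in A$, then $\prod_{r\in A}\alpha_r$ divides $F|_C$.
\end{lemma}

\begin{proof}
Different mirrors have coprime equations, so we may assume that all $r\in A$
have the same mirror $\{\alpha=0\}$. They lie in a cyclic group. Hence there is
$v\in V$ such that $rt=t+(\lambda_r-1)\alpha(t)v$, where the scalars
$\lambda_r$ are distinct. Let $C=Dw$, and consider
\[
g(z)=F\big(w(t+zv),\,t\big)\in\CC[t][z].
\]
It vanishes at $z=(\lambda_r-1)\alpha(t)$ for each $r\in A$, so it is divisible
by $\prod_{r\in A}\big(z-(\lambda_r-1)\alpha(t)\big)$. Now put $z=0$.
\end{proof}

\begin{lemma}\label{lem:average}
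For every total order on $D\backslash W$, the average of $\ell(C)$ is $N/2$.
\end{lemma}

\begin{proof}
We have $Dwr=Dw$ if and only if $wrw^{-1}\in D$. So there are $mN$ pairs
$(C,r)$ with $Cr\neq C$. The involution $(C,r)\mapsto(Cr,r^{-1})$ exchanges the
pairs with $Cr\prec C$ and those with $Cr\succ C$.
\end{proof}

\section{A numerical criterion}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
For a total order on $D\backslash W$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a Schubert basis with this order.
\item[(b)] $\sum_Cq^{\ell(C)}=P_W(q)/P_D(q)$.
\item[(c)] There is a triangular family of average degree $N/2$.
\end{itemize}
Moreover, every family as in {\rm(c)} is a Schubert basis.
\end{proposition}

\begin{proof}
Let $\calH_C$ be the set of elements that vanish at all $C'\prec C$, and let
$I_C=\{F|_C\mid F\in\calH_C\}$. This is a homogeneous ideal of $\CC[t]$, and
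$I_C\subset(\varepsilon_C)$ by Lemma \ref{lem:divide}. Consider the condition
\begin{equation}\label{eq:principal}
I_C=(\varepsilon_C)\quad\text{for all }C.
\end{equation}
By Lemma \ref{lem:free}, the $\calH_C$ form a filtration of $\calH(W,D)$ with
successive quotients $I_C$. Thus, coefficientwise,
\[
\frac{P_W(q)}{P_D(q)(1-q)^n}=\sum_C\Hilb(I_C)\leq
\sum_C\frac{q^{\ell(C)}}{(1-q)^n},
\]
with equality exactly when \eqref{eq:principal} holds. So (b) is equivalent to
\eqref{eq:principal}.

Suppose that homogeneous elements $F_C\in\calH_C$ satisfy
$F_C|_C\in\CC^\times\varepsilon_C$. Then \eqref{eq:principal} holds, and $F_C$
maps to a basis of the quotient $I_C$. Hence $\{F_C\}$ is a Schubert basis.
Conversely, \eqref{eq:principal} provides such elements. Thus (a) is equivalent
to \eqref{eq:principal}.

Lemma \ref{lem:average} shows that (a) implies (c). Finally, let $\{F_C\}$ be
as in (c). Since $F_C|_C$ is a nonzero multiple of $\varepsilon_C$, we have
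$\deg F_C\geq\ell(C)$. Both sides have the same average, so they are equal.
Therefore $F_C|_C\in\CC^\times\varepsilon_C$, and $\{F_C\}$ is a Schubert
basis.
\end{proof}

\begin{remark}\label{rem:palin}
The polynomial $P_W/P_D$ is palindromic of degree $N$. So a triangular family
whose degrees have this generating function satisfies (c). In particular, every
triangular basis is a Schubert basis: the condition on $F_C|_C$ in Definition
\ref{def:basis} is automatic.
\end{remark}

\begin{corollary}\label{cor:real}
If $W$ is a finite Coxeter group and $D$ is a standard parabolic subgroup, then
$(W,D)$ has a Schubert basis.
\end{corollary}

\begin{proof}
Take a linear extension of the Bruhat order on $D\backslash W$. If $w$ is the
shortest element of $C$, then $Cr\prec C$ if and only if $wr<w$. So $\ell(C)$
is the Coxeter length of $w$, and (b) is the classical factorization of the
Poincar\'e polynomial (see \cite{Hu}).
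\end{proof}

\begin{proposition}\label{prop:tower}
Let $D'\subset D\subset W$ be reflection subgroups. If $(W,D)$ and $(D,D')$
have Schubert bases, then so does $(W,D')$.
\end{proposition}

\begin{proof}
Let $F_C$ $(C\in D\backslash W)$ and $F'_B$ $(B\in D'\backslash D)$ be
polynomials representing the two bases. Choose $w_C\in C$ for each $C$. The
cosets of $D'$ in $W$ are the sets $Bw_C$, and we order them lexicographically
by $(C,B)$. Put
\[
F_{C,B}(x,t)=F_C(x,t)\,F'_B(x,w_Ct).
\]
This vanishes at $B'w_{C'}$ when $C'\prec C$. Its value at $B'w_C$ is
$F_C|_C(t)\cdot F'_B|_{B'}(w_Ct)$. Hence the family is triangular. Its average
degree is $(N_W-N_D)/2+(N_D-N_{D'})/2$, so Proposition \ref{prop:criterion}
applies.
\end{proof}

In the same way, multiplying Schubert bases for $(W_1,D_1)$ and $(W_2,D_2)$
gives one for $(W_1\times W_2,D_1\times D_2)$.

\section{Bases from the orbit of a polynomial}\label{sec:orbit}

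In this section $u\in S$ is homogeneous of degree $d$, and its stabilizer in
$W$ is the reflection subgroup $D$. We identify the coset $C=Dw$ with the
element $u_C(t)=u(wt)$ of the orbit of $u$. Thus $u(x)|_C=u_C$.

\begin{proposition}\label{prop:A}
If $N=d(m-1)$, then $(W,D)$ has a Schubert basis.
\end{proposition}

\begin{proof}
For any total order, the products $\prod_{C'\prec C}\big(u(x)-u_{C'}(t)\big)$
form a triangular family of average degree $d(m-1)/2$.
\end{proof}

\begin{corollary}\label{cor:A}
Let $D$ be a reflection subgroup that is a maximal subgroup of $W$. Suppose
that the degrees of $W$ are obtained from those of $D$ by multiplying one of
them by $m$. Then $(W,D)$ has a Schubert basis.
\end{corollary}

\begin{proof}
Let $d$ be the degree in question. Then $N=d(m-1)$ and
$\Hilb(S^D)=[m]_{q^d}\Hilb(S^W)$. So some $u\in S^D$ of degree $d$ is not
$W$-invariant. By maximality, its stabilizer is $D$.
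\end{proof}

In the next situation the products above have too large a degree. We lower it
by dividing by $u(x)$, which a relation in $\calH(W,D)$ allows.

\begin{proposition}\label{prop:B}
Let $\zeta$ be a primitive $e$-th root of unity. Suppose that the orbit of $u$
consists of the $m=ae$ distinct polynomials
\[
\zeta^ju_i\qquad(0\leq j<e,\ \ 1\leq i\leq a),
\]
where $u_1=u$. If $u_1\cdots u_a$ is $W$-invariant and $N=de(a-1)$, then
$(W,D)$ has a Schubert basis.
\end{proposition}

\begin{proof}
The product $u_2\cdots u_a$ is $D$-invariant. So we can define an element of
$\calH(W,D)$ of degree $d(a-1)$ by
\[
\vt_j=\sum_{s=0}^{a-1}(-\zeta^j)^sE_s\big(u_1(t),\dots,u_a(t)\big)\,
u(x)^{a-1-s}+(-\zeta^j)^a\,u_2(x)\cdots u_a(x).
\]
Since $u_1(x)\cdots u_a(x)=u_1(t)\cdots u_a(t)$ in $\calH(W,D)$, we have
\[
u(x)\,\vt_j=\prod_{i=1}^a\big(u(x)-\zeta^ju_i(t)\big).
\]
No localization of $u(x)$ is zero. Hence $\vt_j$ vanishes at $\zeta^{j'}u_i$ if
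and only if $j'=j$. Order the orbit lexicographically by $(j,i)$. Then
\[
F_{j,i}=\vt_0\vt_1\cdots\vt_{j-1}\prod_{i'<i}\big(u(x)-\zeta^ju_{i'}(t)\big)
\]
is a triangular family. The degree of $F_{j,i}$ is $dj(a-1)+d(i-1)$, and the
average of these numbers is $de(a-1)/2$. Now apply Proposition
\ref{prop:criterion}.
\end{proof}

\begin{remark}\label{rem:invariant}
The product $f=u_1\cdots u_a$ always spans a $W$-stable line. If $f(rt)=cf(t)$
with $r\in\calR$ and $c\neq1$, then $f$ vanishes on the mirror of $r$. So $f$
is invariant as soon as no $\alpha_r$ divides it.
\end{remark}

\section{The infinite series}\label{sec:series}

Let $W=G(de,e,n)$ and $Q=q^d$. The degrees of $W$ are $de,2de,\dots,(n-1)de$
and $nd$. Therefore
\begin{equation}\label{eq:PW}
P_W(q)=[d]_q^{\,n}\,[n]_Q!\,\prod_{a=1}^{n-1}[e]_{Q^a},
\end{equation}
where $[n]_Q!=[1]_Q\cdots[n]_Q$. The reflections of $W$ are of two kinds:
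\begin{itemize}
\item $t_i\mapsto\theta t_i$, where $\theta^d=1$ and $\theta\neq1$;
\item $(t_i,t_j)\mapsto(\theta t_j,\theta^{-1}t_i)$, where $i<j$ and
$\theta^{de}=1$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:formula}}
Let $k<n$, and let $v\in W$ satisfy $(vt)_l=(wt)_l$ for all $l<k$. The
polynomial $(x_1\cdots x_n)^d$ is invariant, so at $x=vt$ we have
\[
\zeta^{\,j_1+\dots+j_{k-1}}(x_k\cdots x_n)^d=\prod_{i\in A_k}t_i^d .
\]
Consequently
\begin{equation}\label{eq:theta}
x_k^d\,\vt^w_{k,j}=\prod_{i\in A_k}\big(x_k^d-\zeta^jt_i^d\big)
\qquad\text{at }x=vt .
\end{equation}
Taking $v=w$, we see that no factor of $\frakS_w$ vanishes at $w$.

Now let $v\prec w$, and let $k$ be the first index with $(vt)_k\neq(wt)_k$.
Write $(vt)_k=\eta^{\,j+eb}t_i$ with $0\leq j<e$ and $0\leq b<d$. Then
$i\in A_k$, and $(j,i,b)$ precedes $(j_k,\pi(k),b_k)$. If $k=n$, then
necessarily $j=j_n$ and $i=\pi(n)$. There are three cases.
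\begin{itemize}
\item If $j<j_k$, the factor $\vt^w_{k,j}$ vanishes at $v$, by
\eqref{eq:theta}.
\item If $j=j_k$ and $i<\pi(k)$, the factor $x_k^d-\zeta^{j_k}t_i^d$ vanishes
at $v$.
\item If $j=j_k$, $i=\pi(k)$ and $b<b_k$, the factor
$x_k-\eta^{\,j_k+eb}t_{\pi(k)}$ vanishes at $v$.
\end{itemize}
So the family $\{\frakS_w\}$ is triangular. The degree of $\frakS_w$ is the
right hand side of \eqref{eq:length}. The data $\pi$, $j_1,\dots,j_{n-1}$ and
$b_1,\dots,b_n$ vary independently, so the generating function of the degrees
is \eqref{eq:PW}. The theorem follows from Remark \ref{rem:palin} and
Proposition \ref{prop:criterion}. \qed

\subsection{Grassmannians}
For parabolic quotients we use condition (b) of Proposition
\ref{prop:criterion}. By convention $G(de,e,0)$ is trivial.

\begin{lemma}\label{lem:grass}
Let $1\leq k\leq n$ and $D=G(d,1,k)\times G(de,e,n-k)$. Then $(W,D)$ has a
Schubert basis.
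\end{lemma}

\begin{proof}
The group $D$ is the stabilizer of the set $\{t_1^d,\dots,t_k^d\}$. So the
cosets correspond to the sets $\{\zeta^{c_i}t_i^d\mid i\in I\}$, where
$I=\{i_1<\dots<i_k\}\subset\{1,\dots,n\}$ and $0\leq c_i<e$. The colors $c_i$
are arbitrary if $k<n$, and they have sum $0$ modulo $e$ if $k=n$. We order the
cosets by the weight
\[
\sum_{i\in I}(nc_i+i),
\]
and break ties lexicographically by
$(i_1,\dots,i_k,c_{i_1},\dots,c_{i_k})$.

Diagonal reflections fix every coset. For each pair $i<j$ and each
$h\in\ZZ/e$, exactly $d$ reflections act by
$(t_i^d,t_j^d)\mapsto(\zeta^ht_j^d,\zeta^{-h}t_i^d)$. They fix the coset if
neither index is in $I$. We count the remaining moves that lead to an earlier
coset.

Suppose that exactly one index, say $i$, is in $I$. The move replaces $i$ by an
index $j\notin I$ with an arbitrary color $c$. The weight changes by the nonzero
number $(nc+j)-(nc_i+i)$. For a given $i$, the number of pairs $(j,c)$ that
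lower the weight is
\[
(n-k)c_i+\#\{j\notin I\mid j<i\}.
\]

Suppose that $i<j$ are both in $I$. Let $s\in\{0,\dots,e-1\}$ be the residue of
$c_i+c_j$. As $h$ varies, the new colors $(c,c')$ of $(i,j)$ run once through
the $e$ pairs with $c+c'\equiv s$. We have $c+c'=s$ if $c\leq s$, and
$c+c'=s+e$ if $c>s$. Thus the weight is weakly increasing in $c$, and ties are
broken by $c$. So exactly $c_i$ of these cosets precede the given one.

Put $\inv(I)=\#\{(j,i)\mid j<i,\ j\notin I,\ i\in I\}$. Adding the two counts
gives
\[
\ell(C)=d\Big(\inv(I)+\sum_{a=1}^k(n-a)\,c_{i_a}\Big).
\]
If $k<n$, it follows that
\[
\sum_Cq^{\ell(C)}=\frac{[n]_Q!}{[k]_Q!\,[n-k]_Q!}\prod_{a=n-k}^{n-1}[e]_{Q^a}.
\]
If $k=n$, the color $c_n$ is determined by the others and does not contribute
to $\ell(C)$, so the sum is $\prod_{a=1}^{n-1}[e]_{Q^a}$. In both cases the sum
equals $P_W/P_D$, by \eqref{eq:PW}.
\end{proof}

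\begin{lemma}\label{lem:lagr}
The pair $(G(d,1,k),S_k)$ has a Schubert basis.
\end{lemma}

\begin{proof}
Let $\xi$ be a primitive $d$-th root of unity. The cosets correspond to the
sets $\{\xi^{c_1}t_1,\dots,\xi^{c_k}t_k\}$ with $0\leq c_i<d$, and we order them
lexicographically by $(c_1,\dots,c_k)$. The diagonal reflections in the $i$-th
coordinate give $c_i$ inversions. For each $j>i$, so do the reflections
exchanging the coordinates $i$ and $j$. Hence $\ell(C)=\sum_i(k-i+1)c_i$, and
\[
\sum_Cq^{\ell(C)}=\prod_{a=1}^k[d]_{q^a}=\prod_{a=1}^k\frac{[da]_q}{[a]_q}.
\]
This is condition (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:series}}
The group $G(de,1,n)$ normalizes $W$. After conjugating by one of its elements,
we can write the stabilizer of a vector as
\[
P=S_{k_1}\times\dots\times S_{k_s}\times G(de,e,n_0),
\]
where $n_0$ is the number of zero coordinates. We use induction on $s$. If
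$s=0$, then $P=W$ and there is nothing to prove. Otherwise consider the chain
\[
P\ \subset\ S_{k_1}\times G(de,e,n-k_1)\ \subset\
G(d,1,k_1)\times G(de,e,n-k_1)\ \subset\ W .
\]
Its three steps have Schubert bases by the induction hypothesis, Lemma
\ref{lem:lagr} and Lemma \ref{lem:grass}, respectively. Proposition
\ref{prop:tower} completes the proof. \qed

\section{The exceptional groups}\label{sec:exc}

We now prove Theorem \ref{thm:all}. We may assume that $W$ is irreducible.
Theorem \ref{thm:formula} covers the infinite series. Corollary \ref{cor:real}
covers the real groups $G_{23}$, $G_{28}$, $G_{30}$, $G_{35}$, $G_{36}$ and
$G_{37}$. For each remaining group we find a reflection subgroup $D$ that is
already known to have a Schubert basis, and we show that $(W,D)$ has one. This
suffices, by Proposition \ref{prop:tower}. We write $\mu_s$ for the group of
scalar matrices of order dividing $s$.

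\subsection{The groups $G_4$, $G_{22}$ and $G_{27}$}
Here we apply Proposition \ref{prop:B}.

The group $G_4\cong SL_2(\mathbb F_3)$ contains $-1$ and has $8$ reflections.
They lie in four conjugate subgroups of order $3$. Let $D$ be one of these, and
let $u$ be a nonzero linear form fixed by $D$. The stabilizer of the line
$\CC u$ is abelian, so it is $\mu_2\times D$. Hence the stabilizer of $u$ is
$D$, and the orbit is $\{\pm u_1,\dots,\pm u_4\}$. Each reflection fixes one
$u_i$ and permutes the other three lines cyclically. Having order $3$, it fixes
$u_1u_2u_3u_4$. We have $(d,e,a)=(1,2,4)$ and $N=8-2=de(a-1)$.

The group $G_{22}$ is $\mu_4\Gamma$, where $\Gamma\subset SL_2(\CC)$ is the
binary icosahedral group. It has $30$ reflections, whose mirrors are the edge
midpoints of the icosahedron in $\mathbb P^1$. Choose coordinates in which
$u=t_1t_2$ vanishes at two opposite vertices. The stabilizer of $\CC u$ in
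$\Gamma$ consists of ten diagonal matrices, which fix $u$, and ten antidiagonal
matrices $g$, which negate it. The scalar $\sqrt{-1}$ also negates $u$. So the
stabilizer $D$ of $u$ in $G_{22}$ is the dihedral group of order $20$ generated
by the ten reflections $\sqrt{-1}\,g$. The orbit is
$\{\pm u_1,\dots,\pm u_6\}$. The product $u_1\cdots u_6$ vanishes only at the
vertices, so it is invariant by Remark \ref{rem:invariant}. We have
$(d,e,a)=(2,2,6)$ and $N=30-10=de(a-1)$.

The group $G_{27}$ has order $2160$, center $\mu_6$ and $45$ reflections. It
contains the Coxeter group $D$ of type $H_3$. Let $u$ be the invariant
quadratic form of $D$. The icosahedral group is a maximal finite subgroup of
$SO_3(\CC)$, so the stabilizer of $\CC u$ is $\mu_6D=\mu_3\times D$, of index
$6$. Hence the stabilizer of $u$ is $D$, and $(d,e,a)=(2,3,6)$. The forms $u_i$
are irreducible, so their product is invariant by Remark \ref{rem:invariant}.
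Finally, $N=45-15=de(a-1)$.

\subsection{The group $G_{25}$}
We use the following result of Springer \cite{Sp}. The Weyl group $W(E_6)$
contains an element of order $3$ whose eigenspaces are a pair $V,\overline V$
of complex conjugate subspaces of dimension $3$, and no root vanishes on $V$.
The centralizer $W$ of this element acts faithfully on $V$ as the reflection
group $G_{25}$, of order $648$.

Let $\lambda$ be a minuscule weight, with stabilizer $W(D_5)$ of index $27$,
and put $D=W\cap W(D_5)$. Then $|D|\geq648/27=24$. Since $\lambda$ is real, $D$
is the stabilizer in $W$ of the nonzero linear form $\lambda|_V$. So it is a
proper parabolic subgroup. The proper parabolic subgroups of $G_{25}$ have
orders $1$, $3$, $9$ and $24$, the last being $G_4$. Therefore $D$ is $G_4$,
and the map $D\backslash W\to W(D_5)\backslash W(E_6)$ is bijective.

By Corollary \ref{cor:real}, the pair $(W(E_6),W(D_5))$ has a Schubert basis.
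Its average degree is $(36-20)/2=8$. Restrict polynomials representing it to
$V\times V$. The restrictions are $D$-invariant in $x$ and keep their vanishing
properties. Their diagonal values are products of roots restricted to $V$, so
they are nonzero. We obtain a triangular family for $(W,D)$ of average degree
$8=(24-8)/2=N/2$. It is a Schubert basis by Proposition \ref{prop:criterion}.

\subsection{The remaining groups}
Each row of the following table gives a reflection subgroup $D$ of $W$ (see
\cite[Chapters 6 and 8]{LT} and \cite{Ta}). The degrees of $W$ are obtained by
multiplying the underlined degree of $D$ by the index $m$. Every $D$ either has
been treated above or occurs as $W$ in an earlier row.

\[
\begin{array}{llllc}
W&\text{degrees}&D&\text{degrees}&m\\ \hline
G_5&6,12&G_4&\underline4,6&3\\
G_6&4,12&G_4&4,\underline6&2\\
G_7&12,12&G_5&\underline6,12&2\\
G_8&8,12&G(4,1,2)&\underline4,8&3\\
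G_9&8,24&G_8&8,\underline{12}&2\\
G_{10}&12,24&G_8&\underline8,12&3\\
G_{11}&24,24&G_{10}&\underline{12},24&2\\
G_{12}&6,8&G(6,6,2)&\underline2,6&4\\
G_{13}&8,12&G_{12}&\underline6,8&2\\
G_{14}&6,24&G_{12}&6,\underline8&3\\
G_{15}&12,24&G_{14}&\underline6,24&2\\
G_{17}&20,60&G_{22}&\underline{12},20&5\\
G_{20}&12,30&G_5&\underline6,12&5\\
G_{18}&30,60&G_{20}&\underline{12},30&5\\
G_{19}&60,60&G_{18}&\underline{30},60&2\\
G_{21}&12,60&G_{20}&12,\underline{30}&2\\
G_{24}&4,6,14&G(2,1,3)&\underline2,4,6&7\\
G_{26}&6,12,18&G_{25}&6,\underline9,12&2\\
G_{29}&4,8,12,20&G(4,4,4)&\underline4,4,8,12&5\\
G_{31}&8,12,20,24&G_{29}&\underline4,8,12,20&6
\end{array}
\]

By Corollary \ref{cor:A}, it is enough to check that $D$ is a maximal subgroup.
This is clear when $m$ is prime, which leaves $G_{12}$ and $G_{31}$. In both
groups the reflections form a single conjugacy class. So no subgroup of index
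$2$ contains a reflection.

It remains to exclude a subgroup $K$ of index $3$ in $G_{31}$ that contains
$G_{29}$. All $60$ reflections of $G_{31}$ would have the same number $f$ of
fixed points on the three cosets of $K$. Since $K$ contains the $40$ reflections
of $G_{29}$, double counting gives $60f\geq3\cdot40$. Thus $f\geq2$, and every
reflection acts trivially on the cosets. This is absurd.

We have now treated every irreducible group other than $G_{16}$, $G_{32}$,
$G_{33}$ and $G_{34}$. Theorem \ref{thm:all} is proved. \qed

\section{Divided difference operators}\label{sec:operators}

\begin{proof}[Proof of Corollary \ref{cor:operators}]
Let $\{F_w\}$ be a Schubert basis for $W$, and write $\calH=S\otimes_{S^W}S$.
Part (1) is condition (b) of Proposition \ref{prop:criterion}.

By triangularity, the ideal of elements of $\calH$ that vanish at all
$v\preceq w$ is spanned over $\CC[t]$ by the $F_v$ with $v\succ w$. The quotient
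is the coordinate ring of the union of graphs in (2). It is a finitely generated
free $\CC[t]$-module, hence a Cohen--Macaulay ring.

For (3), define $\partial_w$ by the expansion
\[
f(x)=\sum_{w\in W}(\partial_wf)(t)\,F_w(x,t)\qquad(f\in S)
\]
in $\calH$. Under the isomorphism
$\operatorname{Hom}_{\CC[t]}(\calH,\CC[t])\cong\End_{S^W}(S)$, these operators
form the basis dual to $\{F_w\}$. In particular $\partial_w$ has degree
$-\ell(w)$. Localizing the expansion at $w$ gives
\[
f(wt)=\sum_{v\preceq w}(\partial_vf)(t)\,F_v|_w .
\]
Rescale so that $F_w|_w=\varepsilon_w$. Solving this triangular system gives the
stated formula.
\end{proof}

\section{Example: $G(3,3,3)$}\label{sec:example}

Let $W=G(3,3,3)$, and let $D=G(3,3,2)$ be the stabilizer of $x_1$. The nine
cosets correspond to the values $x_1=\zeta^jt_i$, where $\zeta$ is a primitive
cube root of unity. Proposition \ref{prop:B} applies with
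\[
\vt_j=x_1^2-\zeta^j(t_1+t_2+t_3)\,x_1+\zeta^{2j}(t_1t_2+t_1t_3+t_2t_3)-x_2x_3 ,
\]
and gives the following Schubert basis.
\[
\begin{array}{c|c|l}
x_1|_C&\ell(C)&F_C\\ \hline
t_1&0&1\\
t_2&1&x_1-t_1\\
t_3&2&(x_1-t_1)(x_1-t_2)\\
\zeta t_1&2&\vt_0\\
\zeta t_2&3&\vt_0\,(x_1-\zeta t_1)\\
\zeta t_3&4&\vt_0\,(x_1-\zeta t_1)(x_1-\zeta t_2)\\
\zeta^2t_1&4&\vt_0\vt_1\\
\zeta^2t_2&5&\vt_0\vt_1\,(x_1-\zeta^2t_1)\\
\zeta^2t_3&6&\vt_0\vt_1\,(x_1-\zeta^2t_1)(x_1-\zeta^2t_2)
\end{array}
\]
For instance, the value of $\vt_0$ at the fourth coset is
$(1-\zeta^2)(\zeta t_1-t_2)(\zeta t_1-t_3)$. Its two linear factors are the
equations of the reflections that carry $\zeta t_1$ to $t_2$ and to $t_3$. No
reflection carries $\zeta t_1$ to $t_1$, which explains why the fourth coset has
only two inversions. The lengths have generating function
$[3]_q[3]_{q^2}=P_W(q)/P_D(q)$.

\begin{thebibliography}{99}

\bibitem{BM} K. Bremke and G. Malle, \emph{Reduced words and a length function
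for $G(e,1,n)$}, Indag. Math. (N.S.) 8 (1997).

\bibitem{GSZ} V. Guillemin, S. Sabatini and C. Zara, \emph{Cohomology of GKM
fiber bundles}, J. Algebraic Combin. 35 (2012).

\bibitem{GZ} V. Guillemin and C. Zara, \emph{The existence of generating
families for the cohomology ring of a graph}, Adv. Math. 174 (2003).

\bibitem{Hu} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem{Ka} G. Kalai, \emph{A simple way to tell a simple polytope from its
graph}, J. Combin. Theory Ser. A 49 (1988).

\bibitem{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology
of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986).

\bibitem{LT} G. I. Lehrer and D. E. Taylor, \emph{Unitary Reflection Groups},
Cambridge University Press, 2009.

\bibitem{Mc} C. McDaniel, \emph{A GKM description of the equivariant
coinvariant ring of a pseudo-reflection group}, preprint, 2016.

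\bibitem{Or} O. Ortiz, \emph{GKM theory for $p$-compact groups}, J. Algebra 427
(2015).

\bibitem{Ra} K. Rampetas, \emph{Demazure operators for complex reflection
groups $G(e,e,n)$}, SUT J. Math. 34 (1998).

\bibitem{RS} K. Rampetas and T. Shoji, \emph{Length functions and Demazure
operators for $G(e,1,n)$, I and II}, Indag. Math. (N.S.) 9 (1998).

\bibitem{Sh} T. Shoji, \emph{Length functions for $G(r,p,n)$}, in:
Combinatorial Methods in Representation Theory, Adv. Stud. Pure Math. 28, 2000.

\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. 25 (1974).

\bibitem{Ta} D. E. Taylor, \emph{Reflection subgroups of finite complex
reflection groups}, J. Algebra 366 (2012).

\bibitem{To} B. Totaro, \emph{Towards a Schubert calculus for complex
reflection groups}, Math. Proc. Cambridge Philos. Soc. 134 (2003).

\end{thebibliography}

\end{document}
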